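\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\title{A proof of Hanlon's conjectures for the three-dimensional Heisenberg Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Hanlon's Property M conjecture for the three-dimensional Heisenberg Lie algebra $\h$, together with his conjecture on the eigenvalues of the Laplacian of $\h\otimes\C[t]/(t^n)$. We also determine the homology and the spectrum in each degree in $t$, in terms of partitions with eight colors. The proof is phrased in terms of the ``shelves'' and the ``Empirical Hypothesis'' of motivated proofs of identities of Rogers-Ramanujan type.
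\end{abstract}

\section{Introduction}

Hanlon's Property M conjecture predicts the homology of certain truncated current algebras. A complex Lie algebra $\mathfrak g$ has \emph{Property M} if, for every $n\ge1$,
$$H_*\big(\mathfrak g\otimes\C[t]/(t^n)\big)\cong H_*(\mathfrak g)^{\otimes n}$$
as graded vector spaces. Replacing $t^n$ by a polynomial with $n$ distinct roots produces $\mathfrak g^{\oplus n}$, so the property says that the homology does not jump when the roots collide.

Let $\h$ be the Heisenberg Lie algebra with basis $e,f,x$, where $[e,f]=x$ and $x$ is central. Then $\h_n=\h\otimes\C[t]/(t^n)$ has basis $e_a,f_a,x_a$ ($0\le a<n$), with $[e_a,f_b]=x_{a+b}$ for $a+b<n$. For $\h$ the conjecture reads
\begin{equation}\label{eq:M}
\sum_{i\ge0}\dim H_i(\h_n)\,u^i=(1+2u+2u^2+u^3)^n .
\end{equation}

There is a stronger, spectral, conjecture. Let $C=\bigwedge\h_n$ be the Chevalley-Eilenberg complex, with boundary $\partial$, and declare the monomials in the above basis orthonormal. Let $C(a,b,c;d)$ be spanned by the monomials with $a$ factors $e_i$, $b$ factors $f_i$ and $c$ factors $x_i$ whose subscripts add up to $d$. The Laplacian $L=\partial\partial^*+\partial^*\partial$ preserves each of these spaces, and its kernel is isomorphic to the homology. Set
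$$M_n(u,v,w;q,\lambda)=\sum_{a,b,c,d,r}\dim\{\phi\in C(a,b,c;d): L\phi=r\phi\}\;u^av^bw^cq^d\lambda^r .$$
Hanlon's eigenvalue conjecture (see \cite{H2}, \cite{H3}, \cite{AA}) says that the eigenvalues are integers and that their multiplicities come from a product:
\begin{equation}\label{eq:eig}
M_n(u,v,w;1,\lambda)=\prod_{i=1}^n\big(1+u+v+uw+vw+uvw+(uv+w)\lambda^i\big).
\end{equation}
It is often quoted only in the case $w=0$.

Property M arose from Hanlon's work on Macdonald's constant term conjectures. He conjectured it for semisimple Lie algebras, for nilradicals of their parabolic subalgebras, and for Heisenberg algebras \cite{H1}, \cite{H2}. The semisimple case is a theorem of S.~Fishel, I.~Grojnowski and C.~Teleman \cite{FGT}, while S.~Kumar \cite{K} found counterexamples among the nilradicals. For $\h$, partial results on the spectrum were obtained by Hanlon \cite{H3} and by R.~Adin and C.~Athanasiadis \cite{AA}. Hanlon and M.~Wachs \cite{HW} proved that the components $c=0$ and $c=n$ of the homology each have the predicted dimension $3^n$. To our knowledge these are the strongest earlier results, and both \eqref{eq:M} and \eqref{eq:eig} have remained open.

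In this paper we prove \eqref{eq:M} and \eqref{eq:eig} for all $n$ (Theorem \ref{thm:main}). Neither conjecture takes account of the degree $d$, and we go on to compute all of $M_n$ (Theorem \ref{thm:graded}). For the homology the answer is
\begin{equation}\label{eq:graded}
M_n(u,v,w;q,0)=q^{\binom n2}(q)_n\,[s^n]\,\big(1+s^2uvwq^{-1}\big)
\frac{(-suw,\,-svw,\,-sq^{1-n})_\infty}{(su,\,sv,\,suvwq^{n-1})_\infty}.
\end{equation}
Here $[s^n]$ extracts a coefficient, $(z)_n=\prod_{0\le i<n}(1-zq^i)$, and $(z_1,\dots,z_k)_n=(z_1)_n\cdots(z_k)_n$. We do not treat the Heisenberg algebras of dimension greater than three.

Our presentation resembles the motivated proof of the Rogers-Ramanujan identities by G.~E.~Andrews and R.~J.~Baxter \cite{AB}. We use the terminology of the form given to it by J.~Lepowsky and M.~Zhu \cite{LZ} and by B.~Coulson, S.~Kanade, Lepowsky, R.~McRae, F.~Qi, M.~C.~Russell and C.~Sadowski \cite{CKL}. There the series to be understood form a $0^{\text{th}}$ ``shelf,'' and each new shelf consists of linear combinations of neighboring members of the previous one. Closed forms for the higher shelves show that they are trivial to leading order. This last statement, called the ``Empirical Hypothesis,'' is enough to determine the $0^{\text{th}}$ shelf.

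We place operators on the shelves. The $0^{\text{th}}$ shelf contains $\partial$ and $\partial^*$. Each shelf has its own Laplacian, and the recursions do not change its spectrum. There are only finitely many shelves, and we use independent variables $y_j$ where \cite{CKL} uses powers of $q$. On the $n^{\text{th}}$ shelf the Laplacian has a closed form, and our Empirical Hypothesis says that it is triangular to leading order. The product \eqref{eq:eig} is then read off from the diagonal.

Several ideas are borrowed. Deforming $t^n$ to a polynomial with distinct roots goes back to Hanlon. The use of Lagrange interpolation to obtain matrices whose spectrum is independent of the nodes is due to F.~Calogero \cite{C}. Deriving difference conditions from the behavior of polynomials on diagonals is in the spirit of B.~Feigin and A.~Stoyanovsky \cite{FS}. For related Koszul complexes in commuting variables, which lead to the Rogers-Ramanujan identities themselves, see \cite{GOR} and \cite{BGK}.

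Section \ref{sec:shelves} constructs the shelves, and Section \ref{sec:closed} finds the closed form on the top one. The Empirical Hypothesis is proved in Section \ref{sec:EH} and yields Hanlon's conjectures in Section \ref{sec:matrix}. Section \ref{sec:comb} refines them by means of colored partitions, using a product identity that is proved in Appendix \ref{app}.

\section{The operators $L^{(j)}$}\label{sec:shelves}

Fix $n\ge1$. We write $e_a,f_a,x_a$ also for the operators of left multiplication on $C$, and $\bar e_a,\bar f_a,\bar x_a$ for their adjoints. With $\{P,Q\}=PQ+QP$, they satisfy the canonical anticommutation relations: $\{e_a,\bar e_a\}=\{f_a,\bar f_a\}=\{x_a,\bar x_a\}=1$, and all other anticommutators vanish. The boundary is
$$\partial=\sum_{a+b<n}x_{a+b}\,\bar f_b\,\bar e_a .$$

To make this expression symmetric, put
$$g_c=\bar x_{n-1-c},\qquad \bar g_c=x_{n-1-c},\qquad \vv=x_0\wedge\cdots\wedge x_{n-1}.$$
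The $e_a,f_a,g_a$ and their adjoints satisfy the same relations, the adjoints annihilate $\vv$, and the monomials in the $e_a,f_a,g_a$ applied to $\vv$ form a basis of $C$. The \emph{content} of such a monomial is the triple $(a,b,k)$ counting its factors of the three kinds. Its \emph{weight} $m$ is the sum of their subscripts. The monomial then lies in
\begin{equation}\label{eq:dict}
C\Big(a,\,b,\,n-k;\ \tbinom n2+m-(n-1)k\Big).
\end{equation}

The $0^{\text{th}}$ shelf consists of the operators
$$A^{(0)}_s=\sum_{a+b+c=s}e_af_bg_c\quad(s\le n-1),\qquad
B^{(0)}_s=\sum_{a+b+c=s}\bar g_c\bar f_b\bar e_a\quad(s\ge n-1),$$
where $0\le a,b,c<n$. Thus $\partial^*=A^{(0)}_{n-1}$ and $\partial=B^{(0)}_{n-1}$. Let $y_1,\dots,y_n$ be commuting variables. For $1\le j\le n$ define operators on $\C[y_1,\dots,y_n]\otimes C$ by
\begin{equation}\label{eq:rec}
A^{(j)}_s=A^{(j-1)}_s-y_jA^{(j-1)}_{s-1},\qquad
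B^{(j)}_s=B^{(j-1)}_s+y_jB^{(j)}_{s+1},
\end{equation}
with $B^{(j)}_s=0$ for $s>3n-3$. If $\varepsilon_r$ and $h_r$ denote the elementary and complete symmetric polynomials, induction gives
\begin{equation}\label{eq:solved}
A^{(j)}_s=\sum_{r\ge0}(-1)^r\varepsilon_r(y_1,\dots,y_j)A^{(0)}_{s-r},\qquad
B^{(j)}_s=\sum_{r\ge0}h_r(y_1,\dots,y_j)B^{(0)}_{s+r}.
\end{equation}
The Laplacian of the $j^{\text{th}}$ shelf is
$$L^{(j)}=\big\{A^{(j)}_{n-1},B^{(j)}_{n-1}\big\},$$
so that $L^{(0)}=L$. By \emph{total degree} we mean the weight plus the degree in the $y_i$.

\begin{propo}\label{prop:iso}
The operator $L^{(j)}$ preserves content and total degree, and $L^{(j)}-L$ strictly lowers the weight. In particular, the matrices of $L^{(j)}$ and $L$ on the monomials of any given content have the same characteristic polynomial.
\end{propo}

\begin{proof}
The operator $\{A^{(0)}_{n-1-r},B^{(0)}_{n-1+r'}\}$ preserves content and lowers the weight by $r+r'$. By \eqref{eq:solved}, its coefficient in $L^{(j)}$ is homogeneous of degree $r+r'$. Hence the matrix of $L^{(j)}$ is block triangular with respect to weight, with the same diagonal blocks as $L$.
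\end{proof}

\section{A closed form for the top shelf}\label{sec:closed}

We now work over $\C(y_1,\dots,y_n)$. Put
$$p(t)=\prod_{i=1}^n(t-y_i),\qquad p_i=p'(y_i),\qquad
\theta_{ij}=\frac{y_i}{y_i-y_j},\qquad \alpha_i=1+\sum_{j\ne i}\theta_{ij}.$$
Since the Vandermonde matrix is invertible, the equations
\begin{equation}\label{eq:sites}
e_a=\sum_{i=1}^ny_i^aE_i\quad(0\le a<n),\qquad \bar E_i=\sum_{a=0}^{n-1}y_i^a\,\bar e_a
\end{equation}
define operators $E_i$ and $\bar E_i$. Define $F_i,\bar F_i,G_i,\bar G_i$ in the same way. From $\{\bar E_i,e_a\}=y_i^a$ we get $\{\bar E_i,E_j\}=\delta_{ij}$. So the new operators again satisfy the canonical anticommutation relations, and the barred ones annihilate $\vv$. We call the index $i$ a \emph{site}.

A \emph{color} is a subset of the set of letters $\{e,f,g\}$, and a \emph{word} is a sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of colors. For a color $S$, let $P_i(S)$ be the product, in alphabetical order, of those of $E_i,F_i,G_i$ whose letters belong to $S$. The vectors
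$$\mm_\sigma=P_1(\sigma_1)\cdots P_n(\sigma_n)\vv$$
form a basis, and the content of $\mm_\sigma$ counts the letters in $\sigma$. Let $\Pi_i$ be the projection onto the span of the $\mm_\sigma$ with $|\sigma_i|\in\{0,3\}$, along the other $\mm_\sigma$.

\begin{theo}\label{thm:closed}
We have
\begin{equation}\label{eq:closed}
L^{(n)}=\sum_i\alpha_i\Pi_i+\sum_{i\ne j}\theta_{ij}\sum_{\mathrm{cyc}}
\Big(G_j\bar G_i\,(E_i\bar E_i+F_i\bar F_i-1)+\frac{p_i}{p_j}\,E_iF_i\bar F_j\bar E_j\Big),
\end{equation}
where the inner sum runs over the three cyclic permutations of $E,F,G$.
\end{theo}

\begin{proof}
The divided difference of $t^m$ at $k$ nodes is the polynomial $h_{m-k+1}$ in those nodes, where $h_r=0$ for $r<0$. In particular $\sum_iy_i^m/p_i=h_{m-n+1}(y_1,\dots,y_n)$ for $m\ge0$. Together with \eqref{eq:solved} and \eqref{eq:sites}, this gives
\begin{equation}\label{eq:B}
B^{(n)}_{n-1}=\sum_{l}\frac1{p_l}\,\bar G_l\bar F_l\bar E_l .
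\end{equation}

For $s\le n-1$ the bounds $a,b,c<n$ in $A^{(0)}_s$ are automatic, so
$$A^{(0)}_s=\sum_{i,j,l}h_s(y_i,y_j,y_l)E_iF_jG_l .$$
By \eqref{eq:solved}, the coefficient of $E_iF_jG_l$ in $A^{(n)}_{n-1}$ is therefore the divided difference at $y_i,y_j,y_l$ of
$$\sum_r(-1)^r\varepsilon_r(y_1,\dots,y_n)\,t^{n+1-r}=tp(t).$$
It vanishes when $i,j,l$ are distinct. At $y_i,y_i,y_j$ with $j\neq i$ it is $y_ip_i/(y_i-y_j)=p_i\theta_{ij}$. At $y_i,y_i,y_i$ it is $p_i+y_ip''(y_i)/2=p_i\alpha_i$. A cyclic permutation of three anticommuting factors introduces no sign, so
\begin{equation}\label{eq:A}
A^{(n)}_{n-1}=\sum_ip_i\Big(\alpha_iE_iF_iG_i+\sum_{j\ne i}\theta_{ij}\sum_{\mathrm{cyc}}E_iF_iG_j\Big).
\end{equation}

A monomial of \eqref{eq:A} anticommutes with a monomial of \eqref{eq:B} unless they share a site. Up to cyclic permutation, the remaining anticommutators are, for $i\ne j$,
\begin{align*}
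\{E_iF_iG_i,\ \bar G_i\bar F_i\bar E_i\}&=\Pi_i,\\
\{E_iF_iG_j,\ \bar G_i\bar F_i\bar E_i\}&=G_j\bar G_i\,(E_iF_i\bar F_i\bar E_i-\bar F_i\bar E_iE_iF_i)
=G_j\bar G_i\,(E_i\bar E_i+F_i\bar F_i-1),\\
\{E_iF_iG_j,\ \bar G_j\bar F_j\bar E_j\}&=E_iF_i\bar F_j\bar E_j .
\end{align*}
Adding them with their coefficients gives \eqref{eq:closed}.
\end{proof}

\section{The Empirical Hypothesis}\label{sec:EH}

We expand \eqref{eq:closed} in the ratios $z_l=y_{l+1}/y_l$. Let $\cO=\C[[z_1,\dots,z_{n-1}]]$, with maximal ideal $\mathfrak m$. Order the colors by
\begin{equation}\label{eq:order}
e>f>g>\emptyset>efg>ef>eg>fg .
\end{equation}
Put $\nu(S)=0$ if $|S|\le1$ and $\nu(S)=1$ if $|S|\ge2$, so that $\nu=0$ on the first four colors and $\nu=1$ on the last four. For a word $\sigma$ set
$$\nu(\sigma)=\sum_i\nu(\sigma_i),\qquad r(\sigma)=\sum_{i:\ |\sigma_i|\in\{0,3\}}(n+1-i).$$
With $Y_i=y_1\cdots y_{i-1}y_i^{n-i}$, rescale the basis by
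\begin{equation}\label{eq:rho}
\bb_\sigma=\Big(\prod_iY_i^{\nu(\sigma_i)}\Big)\mm_\sigma=y^{\rho(\sigma)}\mm_\sigma,
\qquad \rho_i(\sigma)=(n-i)\nu(\sigma_i)+\sum_{j>i}\nu(\sigma_j),
\end{equation}
and write $L^{(n)}\bb_\sigma=\sum_\tau\gamma_{\tau\sigma}\bb_\tau$.

\begin{theo}[Empirical Hypothesis]\label{thm:EH}
For all words $\sigma$ and $\tau$:
\begin{enumerate}
\item If $\nu(\tau)<\nu(\sigma)$, then $\gamma_{\tau\sigma}=0$.
\item $\gamma_{\sigma\sigma}\in r(\sigma)+\mathfrak m$.
\item If $\tau\ne\sigma$ and $\nu(\tau)=\nu(\sigma)$, then $\gamma_{\tau\sigma}\in\cO$. If in addition $\tau_l>\sigma_l$ at the first site $l$ where the words differ, then $\gamma_{\tau\sigma}\in z_l\cO$.
\end{enumerate}
\end{theo}

\begin{proof}
Each $p_i/Y_i$ is a unit of $\cO$, and
$$\theta_{ij}=\frac1{1-z_i\cdots z_{j-1}}\in1+\mathfrak m\quad(i<j),\qquad
\theta_{ij}=\frac{-z_j\cdots z_{i-1}}{1-z_j\cdots z_{i-1}}\in z_j\cO\quad(i>j).$$
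Hence $\alpha_i\in(n+1-i)+\mathfrak m$. The operators indexed by $(i,j)$ in \eqref{eq:closed} either kill $\mm_\sigma$ or change the word at exactly the two sites $i$ and $j$. This proves part 2. These operators are of two kinds.

The first kind moves one letter from site $i$ to site $j$. It acts as zero unless the other two letters are both present or both absent at site $i$. So $|\sigma_i|$ changes from $1$ to $0$ or from $3$ to $2$. Thus $\nu(\sigma_i)$ is unchanged, and $\nu(\sigma_j)$ does not decrease. If $\nu(\tau)=\nu(\sigma)$, then $\rho(\tau)=\rho(\sigma)$, and the contribution to $\gamma_{\tau\sigma}$ is $\pm\theta_{ij}$.

The second kind moves two letters from site $j$ to site $i$. So $|\sigma_i|$ changes from $0$ to $2$ or from $1$ to $3$. Here $\nu(\sigma_i)$ increases by $1$ and $\nu(\sigma_j)$ decreases by $1$. The contribution to $\gamma_{\tau\sigma}$ is $\pm\theta_{ij}(p_i/Y_i)/(p_j/Y_j)$.

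This proves part 1, and shows that each contribution in part 3 is $\theta_{ij}$ times a unit. The order \eqref{eq:order} lists the sizes as $1,0,3,2$, so $\tau_i<\sigma_i$ in all four transitions above. If $\tau_l>\sigma_l$ at the first site of difference, then $l=j<i$, and $\theta_{ij}\in z_l\cO$.
\end{proof}

\section{The matrix of the Laplacian and Hanlon's conjectures}\label{sec:matrix}

We can now return from the top shelf to the $0^{\text{th}}$.

\begin{theo}\label{thm:main}
Formulas \eqref{eq:M} and \eqref{eq:eig} hold for every $n\ge1$. In particular, $\h$ has Property M.
\end{theo}

\begin{proof}
Fix a content, and consider the matrix $(\gamma_{\tau\sigma})$ on the words of that content. By Theorem \ref{thm:EH} it is block triangular with respect to $\nu$. Its diagonal blocks have entries in $\cO$. Modulo $\mathfrak m$ they are triangular for the lexicographic order, with diagonal entries $r(\sigma)$. Its characteristic polynomial is therefore congruent to $\prod_\sigma(T-r(\sigma))$ modulo $\mathfrak m$. By Proposition \ref{prop:iso} it is also the characteristic polynomial of $L$, whose coefficients are constants. So the congruence is an equality, and the eigenvalues of $L$ are the numbers $r(\sigma)$.

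By \eqref{eq:dict}, a site contributes a factor $u$ if it contains $e$, a factor $v$ if it contains $f$, and a factor $w$ if it does not contain $g$. The colors \eqref{eq:order} at site $i$ thus contribute
$$uw,\quad vw,\quad 1,\quad w\lambda^{n+1-i},\quad uv\lambda^{n+1-i},\quad uvw,\quad u,\quad v .$$
Summing over all words gives \eqref{eq:eig}. Setting $\lambda=0$ and $u=v=w$ gives \eqref{eq:M}.
\end{proof}

\begin{rema}
For this theorem one may specialize $y_j=q^j$. Then \eqref{eq:rec} combines neighboring members of a shelf with powers of $q$, and the Empirical Hypothesis is a congruence modulo $q$, much as in \cite{AB} and \cite{CKL}. The independent variables are needed in the next section.
\end{rema}

\begin{rema}
Formula \eqref{eq:M} also holds over any field of characteristic greater than $\binom{n+1}2$. Indeed, $L$ is a null-homotopic chain map defined over $\mathbb Z$, so the homology is that of its generalized kernel. All eigenvalues lie between $0$ and $\binom{n+1}2$, so this kernel has the same graded dimension as in characteristic zero. That gives an upper bound, and the universal coefficient theorem gives the matching lower bound.
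\end{rema}

\section{Combinatorial interpretation of the graded spectrum}\label{sec:comb}

The argument of Section \ref{sec:matrix} loses the weight. To recover it we study $L^{(n)}$ on
$$W=\C[y_1,\dots,y_n]^{S_n}\otimes C,$$
which it preserves by \eqref{eq:solved}. By a \emph{component} of $W$ we mean the finite-dimensional subspace with a given content and total degree.

Every element of $W$ is a finite linear combination of \emph{terms} $y^\kappa\bb_\sigma$ with $\kappa\in\mathbb Z^n$. By \eqref{eq:sites} and \eqref{eq:rho}, the terms that occur have $\kappa_n\ge0$. A \emph{colored integer} $m_S$ is an integer $m$ together with a color $S$. We order colored integers first by $m$ and then by \eqref{eq:order}. We identify the term $y^\kappa\bb_\sigma$ with the sequence
$$\pi=\big((\kappa_1)_{\sigma_1},\dots,(\kappa_n)_{\sigma_n}\big),$$
whose entries we call \emph{parts}, and put $r(\pi)=r(\sigma)$. The total degree of this term is
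$$|\pi|=\kappa_1+\cdots+\kappa_n+(n-1)\nu(\sigma).$$
One term is \emph{higher} than another if it has smaller $\nu$, or if it has the same $\nu$ and its sequence of parts is lexicographically greater. The highest term of a nonzero element is its \emph{leading term}.

\begin{propo}\label{prop:lead}
The eigenvalues of $L^{(n)}$ on a component of $W$, with multiplicity, are the numbers $r(\pi)$, where $\pi$ runs over the distinct leading terms of elements of that component.
\end{propo}

\begin{proof}
Expand all coefficients in $\cO[y_1^{\pm1},\dots,y_n^{\pm1}]$, where the $y_i-y_j$ are invertible. We claim that $(L^{(n)}-r(\sigma))y^\kappa\bb_\sigma$ involves only terms lower than $y^\kappa\bb_\sigma$. By Theorem \ref{thm:EH}, it suffices to consider terms $z^\beta y^\kappa\bb_\tau$ with $\nu(\tau)=\nu(\sigma)$, $\beta\ge0$ and $(\beta,\tau)\ne(0,\sigma)$. Put $\beta_n=0$, and let $l$ be the first index with $\beta_l>0$ or $\tau_l\ne\sigma_l$. The parts before the $l^{\text{th}}$ are unchanged. If $\beta_l>0$, the $l^{\text{th}}$ integer decreases. If $\beta_l=0$, that integer is unchanged, and part 3 of Theorem \ref{thm:EH} forces $\tau_l<\sigma_l$. This proves the claim.

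It follows that $L^{(n)}$ is triangular, with diagonal entries $r(\pi)$, in any basis of the component with distinct leading terms.
\end{proof}

Next we show that leading terms satisfy difference conditions. Call a pair $(a_S,b_T)$ \emph{regular} if $a_S>b_T$, or if $a_S=b_T$ and $|S|$ is even.

\begin{propo}\label{prop:diff}
In the leading term of a nonzero element of a component of $W$, every pair of adjacent parts is regular, except that the last pair may have the form $((m-1)_e,m_{fg})$. The last pair never has the form $(m_{fg},(m-1)_e)$.
\end{propo}

\begin{proof}
Let $\phi$ have leading term $y^\kappa\bb_\sigma$, and fix $i<n$. Write
$$\xi=y_i,\quad \zeta=y_{i+1},\quad k=n-i-1,\quad
\eta=\nu(\sigma_i)+\nu(\sigma_{i+1}),\quad c=\sum_{j>i+1}\nu(\sigma_j).$$
Expand $\phi$ in the vectors $y^\mu\mm_\tau$, and keep those whose colors and exponents agree with $y^{\kappa+\rho(\sigma)}\mm_\sigma$ at all sites other than $i$ and $i+1$. At these two sites there remains an expression
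$$\sum_{S,T}\phi_{S,T}(\xi,\zeta)\,P_i(S)P_{i+1}(T).$$
Here $(S,T)$ runs over the redistributions of the letters of $\sigma_i$ and $\sigma_{i+1}$ into two colors, and the polynomials $\phi_{S,T}$ are homogeneous of a common degree.

If $\nu(S)+\nu(T)<\eta$, then $\phi_{S,T}=0$ by the choice of the leading term. If $\nu(S)+\nu(T)=\eta$, then by \eqref{eq:rho} a monomial $\xi^\alpha\zeta^\beta$ of $\phi_{S,T}$ gives a term of $\phi$ that agrees with the leading term outside the two sites. Its parts at these sites are
\begin{equation}\label{eq:parts}
\big(\alpha-k\nu(S)-\eta-c\big)_S,\qquad\big(\beta-k\nu(T)-c\big)_T .
\end{equation}

Since $\phi\in W$, the two-site expression is a combination, with coefficients symmetric in $\xi,\zeta$, of products of the elements $\xi^aE_i+\zeta^aE_{i+1}$ and their analogues for $F$ and $G$. Hence
\begin{equation}\label{eq:sym}
\phi_{T,S}(\xi,\zeta)=(-1)^{|S||T|}\phi_{S,T}(\zeta,\xi).
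\end{equation}
A product of two factors of type $E$ is $(\xi-\zeta)E_iE_{i+1}$ times a symmetric polynomial, and similarly for $F$ and $G$. Therefore
\begin{equation}\label{eq:psi}
\phi_{S,T}=\pm(\xi-\zeta)^{|S\cap T|}\psi_{S,T},\qquad
\psi_{S,T}=\sum_{\mathbf a}w_{\mathbf a}(\xi,\zeta)\prod_{\ell\in S\setminus T}\xi^{a_\ell}\prod_{\ell\in T\setminus S}\zeta^{a_\ell}.
\end{equation}
Here $\mathbf a$ assigns an exponent to each letter that occurs exactly once, and the symmetric polynomials $w_{\mathbf a}$ do not depend on $(S,T)$. In particular,
\begin{equation}\label{eq:diag}
\psi_{S,T}(\xi,\xi)\ \text{ is independent of }(S,T).
\end{equation}

\smallskip
\emph{Case 1: the colors $S=\sigma_i$ and $T=\sigma_{i+1}$ are not complementary subsets.}
We first show that $(\xi-\zeta)^\eta$ divides $\phi_{S,T}$. This follows from \eqref{eq:psi} if $|S\cap T|\ge\eta$. Otherwise $|S\cap T|=\eta-1$, and the sizes of $S,T$ are either $\{0,2\}$, or $\{2,2\}$ with $S\ne T$. The letters can then be redistributed into colors of sizes $\{1,1\}$ or $\{1,3\}$, respectively. This lowers $\nu$, so the corresponding $\psi$ is zero, and \eqref{eq:diag} supplies the missing factor $\xi-\zeta$.

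Now consider the Laurent polynomial
$$\chi_{S,T}=\frac{\phi_{S,T}}{(\xi-\zeta)^\eta\,\xi^{k\nu(S)+c}\,\zeta^{k\nu(T)+c}},$$
and likewise $\chi_{T,S}$. By \eqref{eq:parts}, the monomial of $\chi_{S,T}$ with the largest power of $\xi$ is $\xi^{\kappa_i}\zeta^{\kappa_{i+1}}$. By \eqref{eq:sym}, $\chi_{T,S}$ contains $\xi^{\kappa_{i+1}}\zeta^{\kappa_i}$. So $\phi_{T,S}$ gives a term whose $i^{\text{th}}$ part is at least $(\kappa_{i+1})_T$, and hence $(\kappa_i)_S\ge(\kappa_{i+1})_T$. If $S=T$ has odd size, then $\eta$ is even and $\chi_{S,S}$ is antisymmetric, so $\kappa_i\ne\kappa_{i+1}$. Thus the pair is regular.

\smallskip
\emph{Case 2: the colors $\sigma_i$ and $\sigma_{i+1}$ are complementary.}
All eight redistributions have $\nu(S)+\nu(T)=1$. By \eqref{eq:sym}, everything is determined by the four with $\nu(S)=1$:
$$\psi_0=\psi_{efg,\emptyset},\qquad\psi_1=\psi_{fg,e},\qquad\psi_2=\psi_{eg,f},\qquad\psi_3=\psi_{ef,g}.$$
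Let $D=\xi\partial_\xi-\zeta\partial_\zeta$. At $\xi=\zeta=1$ we have
\begin{equation}\label{eq:two}
\psi_0=\psi_1=\psi_2=\psi_3,\qquad D\psi_0=D\psi_1+D\psi_2+D\psi_3 .
\end{equation}
The second relation follows from \eqref{eq:psi}, because $Dw_{\mathbf a}$ vanishes on the diagonal and
$$a_e+a_f+a_g=(a_f+a_g-a_e)+(a_e+a_g-a_f)+(a_e+a_f-a_g).$$

Label a monomial $\xi^\alpha\zeta^\beta$ of one of these four polynomials $\psi_{S,T}$ by
$$(a,b)=(\alpha-k-1-c,\ \beta-c).$$
Then $a+b=\kappa_i+\kappa_{i+1}$, and $D$ multiplies the monomial by $a-b+k+1$. By \eqref{eq:parts} and \eqref{eq:sym} it gives two terms of $\phi$, with parts $(a_S,b_T)$ and $((b-1)_T,(a+1)_S)$. Consequently
\begin{equation}\label{eq:bound}
a_S\le(\kappa_i)_{\sigma_i}\qquad\text{and}\qquad(b-1)_T\le(\kappa_i)_{\sigma_i}.
\end{equation}

Suppose that the pair in the leading term is not regular and that $\kappa_i+\kappa_{i+1}=2m$. Then $(\kappa_i)_{\sigma_i}\le m_{efg}$. Since $T>efg$, \eqref{eq:bound} forces $(a,b)=(m,m)$. By the first relation in \eqref{eq:two}, the four polynomials are the same nonzero multiple of one monomial. The second relation gives $k+1=3(k+1)$, which is impossible.

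Suppose that the pair is not regular and that $\kappa_i+\kappa_{i+1}=2m-1$. Then $\kappa_i\le m-1$, and \eqref{eq:bound} forces $(a,b)=(m-1,m)$. Again the four polynomials are equal and nonzero, and now $k=3k$. So $i=n-1$, and the highest of the eight resulting terms has parts $((m-1)_e,m_{fg})$.

Finally, suppose that $k=0$ and that the pair is $(m_{fg},(m-1)_e)$. By \eqref{eq:bound}, every monomial has label $(m-1,m)$, apart from the one in $\psi_1$ that gives the leading term, whose label is $(m,m-1)$. The operator $D$ kills the former and doubles the latter. This contradicts \eqref{eq:two}.
\end{proof}

Let $\cP_n$ be the set of sequences of $n$ colored integers such that
\begin{enumerate}
\item every pair of adjacent parts is regular, and
\item either all parts are nonnegative, or the last two parts are $0_{fg},(-1)_e$.
\end{enumerate}
Apart from the exceptional ending, these are partitions into $n$ nonnegative parts with eight colors, in which parts whose color has odd size are not repeated. If $\pi$ has content $(a,b,k)$, write $X^\pi=X_1^aX_2^bX_3^k$. Let $N_n(X_1,X_2,X_3;q,\lambda)$ be the generating function in which an eigenvalue $r$ of $L$, in content $(a,b,k)$ and weight $m$, contributes $X_1^aX_2^bX_3^kq^m\lambda^r$. By \eqref{eq:dict},
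\begin{equation}\label{eq:MN}
M_n(u,v,w;q,\lambda)=w^nq^{\binom n2}N_n(u,v,q^{1-n}w^{-1};q,\lambda).
\end{equation}

\begin{theo}\label{thm:graded}
For every $n\ge1$,
\begin{equation}\label{eq:N}
N_n(X_1,X_2,X_3;q,\lambda)=(q)_n\sum_{\pi\in\cP_n}X^\pi q^{|\pi|}\lambda^{r(\pi)} .
\end{equation}
In particular, the homology of $\h_n$ is given by \eqref{eq:graded}.
\end{theo}

\begin{proof}
Let $\mathcal L_n$ be the set of all leading terms from all components of $W$. By Proposition \ref{prop:iso}, $L^{(n)}$ and $L$ have the same eigenvalues on each component. The ring of symmetric polynomials has Hilbert series $1/(q)_n$. So Proposition \ref{prop:lead} gives \eqref{eq:N} with $\mathcal L_n$ in place of $\cP_n$.

Define a map on $\mathcal L_n$ that interchanges the last two parts when they have the form $((m-1)_e,m_{fg})$, and otherwise does nothing. It preserves $X^\pi$, $|\pi|$ and $r(\pi)$. It is injective by the last assertion of Proposition \ref{prop:diff}.

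Its image lies in $\cP_n$. For an unchanged sequence this follows from Proposition \ref{prop:diff} and $\kappa_n\ge0$. For a changed sequence we have $m\ge0$, which gives condition 2. Any part directly preceding $(m-1)_e$ is strictly greater than it, and so is at least its immediate successor $m_{fg}$. Since $m_{fg}$ may be repeated, condition 1 holds as well.

To prove surjectivity we compare generating functions. That of $\mathcal L_n$ is the Hilbert series of $W$:
$$\sum_{\pi\in\mathcal L_n}X^\pi q^{|\pi|}=\frac{(-X_1,-X_2,-X_3)_n}{(q)_n}.$$
Put $Z=X_1X_2X_3q^{n-1}$. A part $m_S$ contributes to $X^\pi q^{|\pi|}$ the factor $q^m$ times
$$X_1,\quad X_2,\quad X_3,\quad 1,\quad Z,\quad Z/X_3,\quad Z/X_2,\quad Z/X_1,$$
for the colors $S$ in the order \eqref{eq:order}. The exceptional ending contributes $Z/q$, and it may follow any $n-2$ nonnegative parts that satisfy condition 1. Hence
\begin{equation}\label{eq:gf}
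\sum_{\pi\in\cP_n}X^\pi q^{|\pi|}=[s^n]\,\big(1+s^2Zq^{-1}\big)
\frac{(-sZ,\,-sX_1,\,-sX_2,\,-sX_3)_\infty}{(s,\,sZ/X_1,\,sZ/X_2,\,sZ/X_3)_\infty}.
\end{equation}
The two generating functions agree by Proposition \ref{prop:id} below. Our map is therefore a bijection, and \eqref{eq:N} follows.

Finally, $r(\pi)=0$ exactly when the colors $\emptyset$ and $efg$ are absent. Setting $\lambda=0$ thus removes the factor $(-sZ)_\infty/(s)_\infty$ from \eqref{eq:gf}. Substituting into \eqref{eq:MN}, and absorbing $w^n$ by $s\mapsto sw$, we obtain \eqref{eq:graded}.
\end{proof}

\begin{rema}
The exceptional ending already matters for $n=2$. In the complex
$$\textstyle\bigoplus_d C(2,2,0;d)\longrightarrow\bigoplus_d C(1,1,1;d)\longrightarrow\bigoplus_d C(0,0,2;d),$$
the three spaces have graded dimensions $q^2$, $(1+q)^3$ and $q$, and both maps are nonzero. So the middle homology has graded dimension $1+2q+2q^2+q^3$. The coefficient of $uvw$ in \eqref{eq:graded} expresses this as $3q(1+q)+(1-q)(1-q^2)$, where the second summand comes from the sequence $(0_{fg},(-1)_e)$.
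\end{rema}

\appendix

\section{A product formula for $\cP_n$}\label{app}

The identity used above is of classical basic hypergeometric type. We make no claim that it is new, and include a direct proof.

\begin{propo}\label{prop:id}
With $Z=X_1X_2X_3q^{n-1}$, the right-hand side of \eqref{eq:gf} equals
$$\frac{(-X_1,-X_2,-X_3)_n}{(q)_n}.$$
\end{propo}

\begin{proof}
The right-hand side of \eqref{eq:gf} is a symmetric polynomial in $X_1,X_2,X_3$ over $\mathbb Q(q)$. It has degree at most $n$ in each variable, and its constant term is $1/(q)_n$. It therefore suffices to show that it vanishes at $X_1=-q^{-j}$ for $0\le j<n$.

Put $l=n-1-j$ and $U=X_2X_3q^{l-1}$. Under this specialization $Z=-qU$, and the infinite products cancel in pairs. The series in $s$ becomes the polynomial
$$(1-Us^2)\prod_{i=1}^{j}(1-sq^{-i})(1-sUq^{i})\prod_{i=0}^{l-1}(1+sX_2q^i)(1+sX_3q^{l-1-i}).$$
Each of the $j+l=n-1$ pairs of linear factors has the form $1+\beta s+Us^2$. After division by $s^n$ we therefore have
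$$(s^{-1}-Us)\prod_{i=1}^{n-1}(s^{-1}+\beta_i+Us),$$
with the $\beta_i$ independent of $s$. This changes sign under $s\mapsto1/(Us)$, so its constant term is zero.
\end{proof}

\end{document}
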